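\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{con}[thm]{Conjecture}

\begin{document}

\title{Cycle double covers and the order of permutation snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Is there a permutation snark of order $6 \pmod 8$? Equivalently, can the defining $2$-factor of a permutation graph of such an order fail to belong to a $4$-cycle double cover? We do not decide this question, but we settle it completely when four is replaced by five or by any larger number. The $2$-factor of a permutation graph of order $n$ always belongs to a $5$-cycle double cover unless $n\equiv 2 \pmod 8$, and in every such order there is a permutation graph whose $2$-factor belongs to no cycle double cover. The main step is general: a cycle $C$ of a connected graph $G$ belongs to a cycle double cover whenever the number of nowhere-zero $\mathbb Z_2^2$-flows of $G/E(C)$ is not divisible by $4$.
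\end{abstract}

\section{Introduction and definitions}

Graphs are finite and may have loops and parallel edges; contraction keeps both. A \textit{circuit} is a connected $2$-regular graph, and a \textit{cycle} is a graph without vertices of odd degree. A \textit{cycle double cover (CDC)} of $G$ is a family of cycles of $G$ which covers each edge exactly twice. It is a \textit{$k$-CDC} if it has at most $k$ members.

A \textit{permutation graph} is a simple cubic graph with a specified $2$-factor formed by two chordless circuits. We call this $2$-factor the \textit{permutation $2$-factor}, and the remaining edges \textit{spokes}. A \textit{permutation snark} is a permutation graph without a $3$-edge coloring. Its two circuits have the same odd length, so its order is $2$ or $6 \pmod 8$. Only the first residue has been observed. The following problem goes back to the census of Brinkmann, Goedgebeur, H\"agglund and Markstr\"om \cite{BGHM}.

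\begin{problem}\label{p:snark}
Does every permutation snark have order $2 \pmod 8$?
\end{problem}

M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS} constructed permutation snarks of all orders $8r+2$, $r\geq 1$, and showed that a smallest one of order $6 \pmod 8$ would be cyclically $5$-edge connected. Goedgebeur, Renders and Van Overberghe \cite{GRV} found by exhaustive generation that there is none with at most $46$ vertices. We know of no earlier theorem which explains a difference between the two residues.

Problem \ref{p:snark} asks whether the permutation $2$-factor belongs to a $4$-CDC whenever the order is not $2\pmod 8$, see Proposition \ref{p:reformulation}. The standard permutation snarks have a stronger defect: their $2$-factor belongs to no CDC at all. This holds for the Petersen graph and for the cyclically $5$-edge connected family of H\"agglund and Hoffmann-Ostenhof \cite{HH}. The recent proof that every bridgeless graph has a CDC (see \cite{Oum}) leaves this phenomenon untouched, since it does not prescribe a member of the cover. We are thus led to the following form of the problem.

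\begin{problem}\label{p:cdc}
For which $n$ is there a permutation graph of order $n$ whose permutation $2$-factor belongs to no CDC? For which $n$ is there one whose permutation $2$-factor belongs to no $5$-CDC?
\end{problem}

Our main result, Theorem \ref{t:order}, solves Problem \ref{p:cdc}. In both cases the answer is $n\in\{10,18,26,\dots\}$. For Problem \ref{p:snark} itself we fall short by one cycle: we obtain a $5$-CDC where a $4$-CDC is required.

Our general criterion is a counterpart of a theorem of Hoffmann-Ostenhof, Zhang and Zhang \cite{HZZ}, who extend a cycle $C$ to a CDC by means of the $4$-flows of $G/E(C)$. They prove that a cycle $C$ of a $2$-edge connected graph $G$ belongs to a $5$-CDC if $G-E(C)$ is connected and $G/E(C)$ has a nowhere-zero $4$-flow. For a permutation $2$-factor the flow exists, but $G-E(C)$ is a matching and hence disconnected. In Theorem \ref{t:1} we drop the connectivity and ask instead that the number of flows is not divisible by $4$.

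The flows are linked to the covers by the Penrose polynomial \cite{P,A,EM}. This polynomial and the identities in Section \ref{s:pre} are known in substance; we prove them for completeness. What we add is the congruence in Proposition \ref{p:congruence} and its use for proving that covers exist. A different parity count, for a single closed trail, underlies Ulyanov's proof of Sabidussi's compatibility conjecture \cite{U}. Section \ref{s:cor} contains further consequences, and Section \ref{s:open} discusses the remaining gap.

The following fact is well known, see \cite{Z}.

\begin{prop}\label{p:reformulation}
Let $C$ be a cycle of a loopless cubic graph $G$. Then $G$ is $3$-edge colorable if and only if $C$ belongs to a $4$-CDC of $G$.
\end{prop}

\begin{proof}
Let $Z_1,Z_2,Z_3$ be the unions of two color classes of a $3$-edge coloring. Then $C$ and the three cycles $C\triangle Z_i$ form a CDC. Conversely, if $C,C_1,C_2,C_3$ form a CDC, then so do the three cycles $C\triangle C_i$. Each of these contains exactly two edges at every vertex. Hence coloring every edge with the index of the cycle which misses it gives a $3$-edge coloring.
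\end{proof}

\section{Preliminary/lemmas}\label{s:pre}

In this section $H$ is a connected graph with at least one edge. Every edge consists of two \textit{half-edges}. A \textit{rotation} of $H$ is a cyclic order of the half-edges at each vertex. A \textit{corner} is the gap between a half-edge and its successor, so a vertex of degree $d$ has $d$ corners. The corners before and after a half-edge $u$ are denoted by $u^-$ and $u^+$.

\begin{definition}\label{d:adm}
A coloring $x$ of the corners is {\em admissible} if for every edge, with half-edges $u$ and $v$,
\[
x(u^-)\neq x(u^+)\qquad\text{and}\qquad \{x(u^-),x(u^+)\}=\{x(v^-),x(v^+)\}.
\]
We call this two-element set the {\em pair} of the edge. A partition of the corners is {\em admissible} if its classes are the color classes of an admissible coloring.
\end{definition}

\begin{lemma}\label{l:cover}
Let $C$ be a cycle of a connected graph $G$ with $E(C)\neq E(G)$. Then $H=G/E(C)$ has a rotation such that every admissible coloring with at most $k$ colors yields a $(k+1)$-CDC of $G$ containing $C$.
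\end{lemma}

\begin{proof}
Add isolated vertices to $C$ so that it spans $G$. The components of $C$ are then the vertices of $H$. In each component $L$ with an edge, fix an Euler tour. Assign every half-edge of $G-E(C)$ at a vertex $w\in V(L)$ to one passage of the tour through $w$, and order the half-edges assigned to the same passage arbitrarily. Reading along the tour gives a cyclic order at the vertex $L$ of $H$, and every edge of $L$ lies in one corner. If $L$ is a single vertex, take any cyclic order.

Let $x$ be admissible with colors $1,\dots,k$. Let $C_i$ consist of the edges of $C$ lying in a corner of color $i$, together with the edges outside $C$ whose pair contains $i$. Every edge of $C$ is in one $C_i$ and every other edge is in two.

It remains to check that $C_i$ is a cycle. Consider a passage through $w$ with $r\geq 0$ assigned half-edges. Let $x_0,\dots,x_r$ be the colors of the corners met during this passage. The entering edge has color $x_0$ and the leaving edge has color $x_r$. The assigned half-edges have the pairs $\{x_0,x_1\},\dots,\{x_{r-1},x_r\}$. Each $x_j$ is listed twice, so the passage contributes an even number to the degree of $w$ in $C_i$. At an isolated vertex of $C$ each corner likewise contributes twice. Thus $C,C_1,\dots,C_k$ form a CDC.
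\end{proof}

Let $\varphi(H)$ be the number of nowhere-zero $\mathbb Z_2^2$-flows of $H$. For $U\subseteq E(H)$, let $\nu(U)$ be the dimension of the cycle space of $(V(H),U)$. We call $U$ a \textit{forest} if $\nu(U)=0$, and we set
\[
t(H)=\sum_{U \text{ a forest}}(-1)^{|U|}.
\]

\begin{lemma}\label{l:flow}
$\varphi(H)\equiv(-1)^{|E(H)|}\,t(H) \pmod 4$.
\end{lemma}

\begin{proof}
Exactly $4^{\nu(U)}$ flows vanish outside $U$. By inclusion--exclusion,
\[
\varphi(H)=\sum_{U\subseteq E(H)}(-1)^{|E(H)|-|U|}\,4^{\nu(U)}.
\]
Only the forests contribute modulo $4$.
\end{proof}

Fix a rotation of $H$, and view each corner as an arc directed from the half-edge before it to the half-edge after it. At an edge $e$ with half-edges $u,v$, the arcs $u^-,v^-$ end and the arcs $u^+,v^+$ begin. These four arc ends can be paired in three ways:
\[
0:\ u^-u^+,\ v^-v^+;\qquad\quad 1:\ u^-v^+,\ v^-u^+;\qquad\quad 2:\ u^-v^-,\ u^+v^+.
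\]
A \textit{state} is a map $s:E(H)\to\{0,1,2\}$. Joining the arcs at every edge $e$ according to the pairing $s(e)$ produces closed curves, and $\ell(s)$ denotes their number. The zero state has one curve around each vertex.

\begin{lemma}\label{l:three}
Let $s_0,s_1,s_2$ be states which agree outside an edge $e$ and satisfy $s_i(e)=i$. Then\\
(1) $(-2)^{\ell(s_0)}+(-2)^{\ell(s_1)}+(-2)^{\ell(s_2)}=0$.\\
(2) Suppose that $s_0$ does not take the value $2$. Then $\ell(s_1)=\ell(s_0)-1$ if the two passages of $s_0$ at $e$ lie on different curves, and $\ell(s_1)=\ell(s_0)+1$ otherwise.
\end{lemma}

\begin{proof}
Leave the four ends at $e$ unjoined. We obtain some number $l$ of closed curves and two open curves, which pair the four ends in one of the three ways. Joining the ends by this same pairing gives $l+2$ closed curves, while each of the other two pairings gives $l+1$. Since $(-2)^{l+2}+2(-2)^{l+1}=0$, Statement (1) follows.

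In (2) all curves follow the directions of the arcs, so each open curve runs from one of $u^+,v^+$ to one of $u^-,v^-$. Hence the open curves induce pairing $0$ or pairing $1$. The first case occurs exactly when the two passages lie on different curves of $s_0$. This proves (2).
\end{proof}

The \textit{Penrose polynomial} of $H$, with its rotation, is
\[
P(N)=\sum_{s:E(H)\to\{1,2\}}(-1)^{|s^{-1}(2)|}\,N^{\ell(s)}.
\]

\begin{lemma}\label{l:falling}
There is a sign $\pm1$ for each admissible partition such that
\[
P(N)=\sum_{j\geq 1}a_j\,N(N-1)\cdots(N-j+1),
\]
where $a_j$ is the sum of the signs of the admissible partitions with $j$ classes.
\end{lemma}

\begin{proof}
Let $N$ be a positive integer, and let $x$ be any coloring of the corners with colors $1,\dots,N$. For $i=1,2$ put $\delta_i(e,x)=1$ if both pairs of pairing $i$ at $e$ are monochromatic, and $\delta_i(e,x)=0$ otherwise. There are $N^{\ell(s)}$ colorings which are constant on every curve of $s$. Expanding the product therefore gives
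\[
P(N)=\sum_x\ \prod_{e\in E(H)}\bigl(\delta_1(e,x)-\delta_2(e,x)\bigr).
\]
Consider the factor of an edge with half-edges $u,v$. If $x(u^-)=x(u^+)$, then $\delta_1=\delta_2$. If the sets of colors at $u$ and at $v$ differ, then $\delta_1=\delta_2=0$. In the remaining case exactly one of $\delta_1,\delta_2$ equals $1$.

So the product is $\pm1$ if $x$ is admissible and $0$ otherwise, and it depends only on the partition into color classes. A partition with $j$ classes arises from $N(N-1)\cdots(N-j+1)$ colorings. Thus the stated identity holds for all positive integers $N$, and hence as an identity of polynomials.
\end{proof}

\section{Main results}\label{s:main}

The polynomial $P$ depends on the rotation, that is, on the order in which the other edges are attached to $C$. The next proposition extracts from it a residue which does not.

\begin{prop}\label{p:congruence}
Let $H$ be a connected graph with $h$ vertices and at least one edge. For every rotation of $H$,
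\[
P(-2)\equiv(-2)^h\,t(H)\pmod{2^{h+2}}.
\]
\end{prop}

\begin{proof}
For states as in Lemma \ref{l:three}, Statement (1) of that lemma gives
\[
(-2)^{\ell(s_1)}-(-2)^{\ell(s_2)}=2\,(-2)^{\ell(s_1)}+(-2)^{\ell(s_0)}.
\]
We apply this to the sum defining $P(-2)$, one edge after another. Let $s_U$ be the state which is $1$ on $U$ and $0$ elsewhere. We obtain
\begin{equation}\label{e:oriented}
P(-2)=\sum_{U\subseteq E(H)}2^{|U|}(-2)^{\ell(s_U)}.
\end{equation}

Fix $U$. Start with the zero state, which has $h$ curves, and switch the edges of $U$ from $0$ to $1$ one at a time. By Lemma \ref{l:three} (2), each step either merges two curves or splits one. Let $b(U)$ be the number of splitting steps. Then
\[
\ell(s_U)=h-|U|+2b(U).
\]
In particular, $b(U)$ does not depend on the order of the steps, and \eqref{e:oriented} becomes
\begin{equation}\label{e:four}
P(-2)=(-2)^h\sum_{U\subseteq E(H)}(-1)^{|U|}\,4^{b(U)}.
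\end{equation}

We claim that $b(U)=0$ if and only if $U$ is a forest. Switch first the edges of a maximal forest $U_0\subseteq U$. During these steps, the corners at the vertices of each component of the switched forest form a single curve. Indeed, this holds initially, and each new edge joins two different components and therefore merges their curves. So none of these steps is a split. If $U\neq U_0$, then the next edge has both ends in one component of $U_0$. Its two passages lie on the same curve, so this step is a split. This proves the claim.

Hence the sum in \eqref{e:four} is congruent to $t(H)$ modulo $4$.
\end{proof}

\begin{prop}\label{p:coloring}
Let $H$ be a connected graph with $h$ vertices and at least one edge such that $\varphi(H)\not\equiv 0\pmod 4$. Let $k$ be a positive integer such that $2^{h+2}$ divides $(k+2)!$. Then every rotation of $H$ has an admissible coloring with at most $k$ colors.
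\end{prop}

\begin{proof}
Substituting $N=-2$ in Lemma \ref{l:falling} yields
\begin{equation}\label{e:factorial}
P(-2)=\sum_{j\geq1}(-1)^j\,(j+1)!\,a_j .
\end{equation}
Suppose that there is no admissible coloring with at most $k$ colors. Then $a_1=\dots=a_k=0$, so $P(-2)$ is divisible by $(k+2)!$ and thus by $2^{h+2}$. By Proposition \ref{p:congruence}, $t(H)$ is divisible by $4$. By Lemma \ref{l:flow}, so is $\varphi(H)$, a contradiction.
\end{proof}

\begin{thm}\label{t:1}
Let $C$ be a cycle of a connected graph $G$, and let $G/E(C)$ have $h$ vertices. If the number of nowhere-zero $\mathbb Z_2^2$-flows of $G/E(C)$ is not divisible by $4$, then $C$ belongs to a $(2h+1)$-CDC of $G$.
\end{thm}

\begin{proof}
If $E(C)=E(G)$, take $C$ twice. Otherwise, note that $(2h+2)!$ has $h+1$ even factors, one of which is $4$. So it is divisible by $2^{h+2}$. Apply Proposition \ref{p:coloring} with $k=2h$ to the rotation given by Lemma \ref{l:cover}.
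\end{proof}

\begin{thm}\label{t:two}
Let $G$ be a connected graph and let $C$ be a spanning cycle of $G$ with two components. Suppose that exactly $m$ edges join the two components. If $m\not\equiv1\pmod4$, then $C$ belongs to a $5$-CDC of $G$.
\end{thm}

\begin{proof}
The graph $H=G/E(C)$ has two vertices, $m$ edges between them, and possibly some loops. Its forests are the empty set and the $m$ sets consisting of one non-loop edge. Thus $t(H)=1-m$, and $\varphi(H)\not\equiv0\pmod 4$ by Lemma \ref{l:flow}. Theorem \ref{t:1} applies with $h=2$.
\end{proof}

We now show that the excluded residue is needed. Call a permutation graph \textit{bad} if its permutation $2$-factor belongs to no CDC. The next lemma uses the familiar dot product. Bad graphs of this kind are not new, compare \cite{MS,Z}.

\begin{lemma}\label{l:bad}
For every $r\geq1$ there is a bad permutation graph of order $8r+2$.
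\end{lemma}

\begin{proof}
Suppose that $C,C_1,\dots,C_k$ form a CDC of a permutation graph with permutation $2$-factor $C$. Every edge of $C$ lies in exactly one $C_i$, and we call $i$ its color. At each vertex the spoke lies in two of the $C_i$, and each of these continues along one edge of $C$. So the circuits of the $C_i$ alternate between spokes and edges of $C$, and their lengths are divisible by $4$.

In the Petersen graph all these circuits would have length $8$. Their total length is $10+2\cdot5=20$, which is impossible. Hence the Petersen graph is bad.

It now suffices to combine bad graphs $G_1,G_2$ of orders $n_1,n_2$ into one of order $n_1+n_2-2$. Let $A_i,B_i$ be the circuits of the permutation $2$-factor of $G_i$. In $G_1$, delete the ends $y\in V(A_1)$ and $z\in V(B_1)$ of a spoke. Let $a,a'$ be the ends of the path $A_1-y$, and let $b,b'$ be the ends of the path $B_1-z$. In $G_2$, delete an edge $pp'$ of $A_2$ and an edge $qq'$ of $B_2$. Adding $ap$, $a'p'$, $bq$ and $b'q'$ gives a permutation graph $G$ of the required order.

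Suppose that its permutation $2$-factor belongs to a CDC as above. The four new edges lie in this $2$-factor and form an edge cut, so each color occurs on an even number of them.\\
Case 1. The edges $ap$ and $a'p'$ have the same color. Then so do $bq$ and $b'q'$. Give these colors to $pp'$ and $qq'$, respectively, and restrict the cover to $G_2$. We obtain a CDC of $G_2$ containing $A_2\cup B_2$.\\
Case 2. The edges $ap$ and $a'p'$ have colors $i\neq j$. Then $bq$ and $b'q'$ have the colors $i,j$ in some order. Give $ay,a'y,bz,b'z$ the colors of $ap,a'p',bq,b'q'$, respectively, put $yz$ into $C_i$ and $C_j$, and restrict the cover to $G_1$. We obtain a CDC of $G_1$ containing $A_1\cup B_1$.\\
Both cases are impossible, so $G$ is bad.
\end{proof}

\begin{thm}\label{t:order}
For a positive integer $n$ the following statements are equivalent.\\
(1) There is a permutation graph of order $n$ whose permutation $2$-factor belongs to no CDC.\\
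(2) There is a permutation graph of order $n$ whose permutation $2$-factor belongs to no $5$-CDC.\\
(3) $n\equiv2\pmod8$ and $n\geq10$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). A permutation graph of order $n$ has $n/2\geq 3$ spokes. So (2) forces $n/2\equiv1\pmod4$ by Theorem \ref{t:two}, and (3) follows. Lemma \ref{l:bad} shows that (3) implies (1).
\end{proof}

\section{Corollaries for cubic graphs}\label{s:cor}

The hypothesis of Theorem \ref{t:1} can be checked by counting circuits.

\begin{cor}\label{c:circuits}
Let $C$ be a cycle of a connected cubic graph $G$. Suppose that the set $T$ of odd-degree vertices of $G/E(C)$ is nonempty, and that an odd number of circuits of $G/E(C)$ contain $T$. Then $C$ belongs to a CDC of $G$.
\end{cor}

\begin{proof}
Put $H=G/E(C)$. A nowhere-zero $\mathbb Z_2^2$-flow of $H$ is an ordered pair $(Z_1,Z_2)$ of edge sets of cycles with $Z_1\cup Z_2=E(H)$. For fixed $Z_1$, the choices of $Z_2$ are the sets $(E(H)-Z_1)\cup J$, where $J\subseteq Z_1$ has $T$ as its set of odd-degree vertices. Their number is $0$ or $2^{\nu(Z_1)}$.

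If $\nu(Z_1)=0$, then $Z_1$ is empty and no $J$ exists. If $\nu(Z_1)=1$, then $Z_1$ is a circuit, and $J$ exists exactly when this circuit contains $T$. Hence $\varphi(H)\equiv2\pmod4$, and Theorem \ref{t:1} applies.
\end{proof}

For two odd circuits we can determine the parity of the number of covers. In this count a CDC is an unordered family of nonempty cycles.

\begin{cor}\label{c:odd}
Let $G$ be a loopless cubic graph with a $2$-factor $C$ consisting of two odd circuits, and let $m$ edges join these circuits. Then the number of $5$-CDCs of $G$ containing $C$ is odd if and only if $m\equiv3\pmod4$.
\end{cor}

\begin{proof}
Note that $m$ is odd. The corners in Lemma \ref{l:cover} are now precisely the edges of $C$. In a CDC containing $C$, the other members alternate between $C$ and the perfect matching $G-E(C)$, as in the proof of Lemma \ref{l:bad}. So they induce an admissible partition of $E(C)$, and they are determined by it. Hence the $5$-CDCs containing $C$ correspond bijectively to the admissible partitions with at most four classes.

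Since the circuits are odd, every admissible partition has at least three classes. Thus $a_1=a_2=0$, and the number in question has the parity of $a_3+a_4$. Since $16$ divides $6!$, equation \eqref{e:factorial} gives
\[
P(-2)\equiv-24a_3+120a_4\equiv8(a_3+a_4)\pmod{16}.
\]
By Proposition \ref{p:congruence}, $P(-2)\equiv4(1-m)\pmod{16}$. Comparing the two congruences completes the proof.
\end{proof}

\begin{cor}\label{c:pm}
Let $G$ be a connected loopless cubic graph with a $2$-factor $C$ consisting of two circuits joined by $m\not\equiv1\pmod4$ edges. Then $G$ has four perfect matchings which together cover every edge of $C$ once and every other edge twice. Moreover, $E(G)$ can be covered by cycles of total length $\frac43|E(G)|$.
\end{cor}

\begin{proof}
Let $C,C_1,\dots,C_4$ be the CDC given by Theorem \ref{t:two}, with empty members allowed, and put $M=E(G)-E(C)$. Each $C_i$ alternates with respect to $M$, so the sets $M\triangle E(C_i)$ are perfect matchings. They have the stated multiplicities. The cycles $C_1,\dots,C_4$ cover $E(G)$ and have total length $|E(C)|+2|M|=\frac43|E(G)|$.
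\end{proof}

For earlier work on covering permutation graphs by four perfect matchings, see \cite{FV}. In Corollary \ref{c:pm} the circuits may have chords, and the twice covered edges are prescribed.

\section{Remarks and open problems}\label{s:open}

The number five in Theorem \ref{t:two} cannot be lowered. Expand one vertex of the Petersen graph to a triangle. The resulting graph has a $2$-factor formed by this triangle and a circuit of length nine, with $m=3$. It is not $3$-edge colorable, so by Proposition \ref{p:reformulation} the $2$-factor belongs to no $4$-CDC. Our proof does not distinguish this example from a permutation graph, because chords become loops of $G/E(C)$ and do not affect $t$. A positive solution of Problem \ref{p:snark} has to use the absence of chords.

Theorem \ref{t:order} does restrict how a negative solution could be found. A permutation snark of order $6\pmod 8$ would have an odd number of $5$-CDCs containing its permutation $2$-factor, by Corollary \ref{c:odd}. So it cannot arise from a construction which produces only bad graphs, such as the one in \cite{HH} or the one in Lemma \ref{l:bad}.

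By Theorem \ref{t:order}, the following statement would answer Problem \ref{p:snark} affirmatively. Our evidence for it is limited to the constructions just mentioned.

\begin{con}
The permutation $2$-factor of a permutation snark never belongs to a $5$-CDC.
\end{con}

Finally, the size of the cover in Theorem \ref{t:1} grows with $G/E(C)$, whereas five cycles always suffice under the hypotheses of \cite{HZZ}.

\begin{problem}
Can $2h+1$ be replaced by a constant in Theorem \ref{t:1}?
\end{problem}

\end{document}
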